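\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\g}{\mathfrak g}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\half}{\tfrac12}

\begin{document}

\title{Discrete field theory with interaction:\\ exact conservation of energy and momentum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a lattice Yang--Mills--Higgs theory with an exactly conserved gauge-invariant energy-momentum tensor, for each compact gauge group and each dimension. The evolution is explicit, local, and reversible. The energy density is a sum of squares and dominates the momentum density. The fields and the tensor converge with second order to any smooth continuum solution, however large. We also treat triangulations, sigma models, and Dirac fields. The construction turns energy and momentum into charges of an internal symmetry. It uses auxiliary components, whose number we show to be minimal for electrodynamics in four dimensions, in a natural class of schemes.
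\end{abstract}

\tableofcontents

\section{Introduction}

A good discretization of a field theory approximates it and obeys its conservation laws exactly. For energy and momentum these two demands seem to conflict, because a lattice has no continuous translations. M.~Skopenkov reconciled them for free fields. He left open the case of a nontrivial connection, as well as the integral form of the law on general complexes \cite[\S5]{Sk}.

Here we reconcile the two demands for \emph{interacting} fields. We obtain:
\begin{itemize}
\item an explicit gauge-invariant discretization of the Yang--Mills--Higgs equations which has positive energy and conserves energy and momentum locally and exactly (Theorem~\ref{th-main});
\item second-order convergence of the fields and of the tensor for large data, in $3+1$ dimensions on every finite time interval (Theorem~\ref{th-approx} and Corollary~\ref{cor-global});
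\item the same conservation laws on arbitrary triangulations of a flat torus, with convergence on shape-regular ones (Theorem~\ref{th-triang});
\item a lower bound for the number of field components in such schemes (Theorem~\ref{th-bound}).
\end{itemize}
Our lattice equations differ from Wilson's. What is lost by the change is listed in \S\ref{ssec-limit}.

\subsection{Quick start}

Let us begin with the Yang--Mills field in two space dimensions, where the conservation laws can be checked by hand. The connection $A_1,A_2$, the electric field $E_j=\partial_tA_j$, and the magnetic field $B=\partial_1A_2-\partial_2A_1+[A_1,A_2]$ take values in the Lie algebra of a compact group $G$. Put $D_j=\partial_j+[A_j,\cdot\,]$. Add one more such field $\chi$ and consider the system
\begin{align*}
\partial_t\chi+D_1E_1+D_2E_2&=0,& \partial_tE_1+D_1\chi+D_2B&=0,\\
\partial_tB-D_1E_2+D_2E_1&=0,& \partial_tE_2-D_1B+D_2\chi&=0.
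\end{align*}
For $\chi=0$ these are the Yang--Mills equations and the Bianchi identity. From now on $\chi,E_1,E_2,B$ are independent unknowns. The expressions
\begin{gather*}
T^{00}=\half\big(|\chi|^2+|E_1|^2+|E_2|^2+|B|^2\big),\\
T^{01}=-\langle E_2,B\rangle-\langle\chi,E_1\rangle,\qquad
T^{02}=\langle E_1,B\rangle-\langle\chi,E_2\rangle
\end{gather*}
become the usual densities of energy and momentum for $\chi=0$.

Take a square grid. Place $\chi,E_1,E_2,B$ at each vertex and an element of $G$ at each edge. A \emph{horizontal move} transports
\[
a=\chi+E_1,\ \ b=E_2-B\ \text{ one edge to the right},\qquad
c=\chi-E_1,\ \ d=E_2+B\ \text{ one edge to the left}.
\]
A \emph{vertical move} transports $\chi+E_2$, $E_1+B$ up and $\chi-E_2$, $E_1-B$ down. Now observe that
\[
4(T^{00},T^{01},T^{02})=\big(|a|^2+|b|^2,\,|b|^2-|a|^2,\,-2\langle a,b\rangle\big)+\big(|c|^2+|d|^2,\,|c|^2-|d|^2,\,-2\langle c,d\rangle\big).
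\]
Parallel transport preserves scalar products. Thus a horizontal move simply carries the first summand to the right and the second one to the left. A vertical move acts similarly. So energy and momentum are conserved, \emph{whatever the group elements on the edges are}. We are therefore free to update those elements by a discrete version of $\partial_tA_j=E_j$. Alternating the moves with the updates gives a nonlinear scheme, and we shall see that it converges.

\subsection{Background}

Wilson's lattice gauge theory \cite{Wi} and its Hamiltonian form \cite{KS} preserve gauge invariance and the Gauss law. The Hamiltonian form, in which time is continuous, also conserves energy. K.~Boguslavski, T.~Lappi, J.~Peuron, and P.~Singh \cite{BLPS} looked for a conserved energy-momentum tensor in that theory. Their tensor satisfies the momentum law up to an error of second order in the lattice step. Constraint-preserving schemes on polyhedral meshes are constructed in \cite{DOQ}.

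For linear theories, exact laws for both energy and momentum were found by Skopenkov \cite{Sk}, J.~Xiao et al.~\cite{XQ}, and S.~Totorica \cite{To}. Totorica also names the restriction to free fields as an obstacle to be overcome. Already for the nonlinear Klein--Gordon equation, standard nearest-neighbor discretizations cannot conserve both quantities \cite{DKY}. One way around the difficulty is to make the positions of the lattice points dynamical \cite{Lee,RHN}. We keep the lattice fixed. We know of no earlier scheme on a fixed lattice with an exactly conserved energy-momentum tensor for a non-Abelian gauge field.

Our ingredients are known separately. J.~Pozo and J.~Parra \cite{PP} derived the conservation of the continuum Maxwell and Klein--Gordon tensors from a Dirac--K\"ahler equation. The same algebra is familiar from supersymmetry. The field $\chi$ is that of hyperbolic divergence cleaning \cite{Mu}. Taking the square root of a potential as a new unknown is called energy quadratization \cite{Ya}. The moves come from Feynman checkers and from the unitary automata of I.~Bia{\l}ynicki-Birula \cite{BB} for the Weyl, Dirac, and Maxwell equations; see \cite{CGWW} for their coupling to an external gauge field. The symmetric order of the moves is due to G.~Strang \cite{St}. What is new is that the Dirac--K\"ahler mechanism of conservation survives discretization, together with the interaction and a dynamical connection.

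\subsection{Main idea}

We discretize a field theory in three steps.
\begin{enumerate}
\item Collect the field strengths and the square root of the potential into one inhomogeneous differential form $\psi$. The field equations become a Dirac--K\"ahler equation for $\psi$, with a field-dependent mass.
\item Forget that many components of $\psi$ vanish. For the enlarged equation, energy and momentum are quadratic forms whose constant matrices commute with the Dirac operator. They are now charges of an \emph{internal} symmetry.
\item Evolve $\psi$ by checker moves. Use its time components to update the connection and the scalar fields.
\end{enumerate}
The last step destroys continuous translations but keeps the internal symmetry.

\begin{remark}
Exactness alone could be achieved trivially, by storing the defects of the conservation laws in extra variables. The point is that our densities are fixed quadratic forms in the variables which drive the evolution, and the energy is their squared norm. This structure also gives the stability of the scheme.
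\end{remark}

\subsection{Statements}\label{ssec-stat}

Throughout, $G$ is a compact group of orthogonal matrices, and its Lie algebra $\g$ has an invariant scalar product. Space has dimension $n\ge1$. The indices $j,k$ run from $1$ to $n$, and Greek indices from $0$ to $n$. All scalar products $\langle\cdot,\cdot\rangle$ are real and positive definite. We use the temporal gauge: $D_0=\partial_t$ and $D_j=\partial_j+A_j$.

\begin{definition}\label{def-system}
A \emph{Dirac system} consists of finite-dimensional orthogonal representations $V,H$ of $G$ and the following $G$-equivariant maps: symmetric operators $\alpha_j$ on $H$ with $\alpha_j^2=1$, linear maps $E_j\colon H\to\g$ and $p\colon H\to V$, and a smooth map $N\colon V\times H\to H$. We require the vector field $N(\phi,\cdot\,)$ on $H$ to be complete for each $\phi$. The equations of the system are
\begin{equation}\label{eq-system}
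\partial_tA_j=E_j\psi,\qquad \partial_t\phi=p\psi,\qquad \partial_t\psi+\sum_j\alpha_jD_j\psi=N(\phi,\psi).
\end{equation}
The system is \emph{tame}, if $N=M(\phi,\psi)\psi$ with a smooth skew-symmetric matrix $M$ satisfying $|M|\le C(1+|\phi|+|\psi|)$.

A \emph{charge} is a symmetric operator $\beta$ on $H$ which commutes with $G$ and all $\alpha_j$, and satisfies $\langle\beta\psi,N(\phi,\psi)\rangle=0$ identically. Put $q_\beta(u)=\half\langle u,\beta u\rangle$ and $\alpha_0=1$. The \emph{continuum current} of the charge is $\half\langle\psi,\alpha_\mu\beta\psi\rangle$.
\end{definition}

\begin{definition}\label{def-step}
Consider the grid $h\Z^n$, where $0<h\le1$. A \emph{state} $z=(U,\phi,\psi)$ assigns vectors $\phi(x)\in V$, $\psi(x)\in H$ to each vertex $x$ and an element $U(xy)=U(yx)^{-1}\in G$ to each oriented edge $xy$. A \emph{gauge transformation} replaces these by $g(x)\phi(x)$, $g(x)\psi(x)$, and $g(x)U(xy)g(y)^{-1}$. Put
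\[
E_{xy}=\sum_j(y-x)_jE_j,\qquad \Pi_j^\pm=\half(1\pm\alpha_j),\qquad x_\pm=x\pm he_j .
\]
Define three operations on states. Each leaves the fields not mentioned unchanged.
\begin{itemize}
\item The \emph{drift} $Y_s$ replaces $\phi(x)$ by $\phi(x)+s\,p\psi(x)$, and $U(xy)$ by
\[
\exp\big(\tfrac s2E_{xy}\psi(x)\big)\,U(xy)\,\exp\big(\tfrac s2E_{xy}\psi(y)\big).
\]
\item The \emph{kick} $K_s$ moves each $\psi(x)$ for time $s$ along the vector field $N(\phi(x),\cdot\,)$.
\item The \emph{move} $X_j$ replaces $\psi(x)$ by $\Pi_j^+U(xx_-)\psi(x_-)+\Pi_j^-U(xx_+)\psi(x_+)$.
\end{itemize}
Set $\tau=2h$. A \emph{discrete solution} is a sequence of states $z(t)$, $t=0,\tau,2\tau,\dots$, such that
\begin{equation}\label{eq-step}
z(t+\tau)=Y_h\,K_h\,X_1\cdots X_n\,X_n\cdots X_1\,K_h\,Y_h\;z(t).
\end{equation}
The initial state is arbitrary.
\end{definition}

\begin{definition}\label{def-current}
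The \emph{density} of a charge $\beta$ is $J^0_\beta(x,t)=q_\beta(\psi(x,t))$. Its \emph{flux} $J^j_\beta(x,t)$ through the edge $xx_+$ is the mean of the two values of
\begin{equation}\label{eq-flux}
\Phi_j(x)=q_\beta\big(\Pi_j^+\psi(x)\big)-q_\beta\big(\Pi^-_j\psi(x_+)\big)
\end{equation}
taken just before the two moves $X_j$ in~\eqref{eq-step}.
\end{definition}

\begin{theorem}[Conservation]\label{th-cons}
Step~\eqref{eq-step} commutes with gauge transformations. It is invertible, and both it and its inverse have range at most $(n+1)\tau$. For each charge $\beta$ the quantities $J^\mu_\beta$ are gauge invariant, and each discrete solution satisfies
\begin{equation}\label{eq-cons}
\frac{J^0_\beta(x,t+\tau)-J^0_\beta(x,t)}{\tau}+\sum_j\frac{J^j_\beta(x,t)-J^j_\beta(x-he_j,t)}{h}=0 .
\end{equation}
\end{theorem}

To compare the scheme with the continuum, let $(\bar A,\bar\phi,\bar\psi)$ be a smooth solution of~\eqref{eq-system}, and let $\bar J^\mu_\beta$ be its continuum current. Its \emph{sample} $\bar z(t)$ consists of the values of $\bar\phi,\bar\psi$ at the vertices and the parallel transports $\bar U(xy)$ from $y$ to $x$ along the edges. For two states $z,z'$ put
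\begin{equation}\label{eq-uvw}
u(x)=|\psi(x)-\psi'(x)|,\quad v(x)=|\phi(x)-\phi'(x)|,\quad w(x)=\max_{\text{edges }xy}\frac{|U(xy)-U'(xy)|}{|y-x|},
\end{equation}
where matrices are measured in the operator norm. Define
\[
d_r(z,z')^2=h^n\sum_{x\in Q_r}\big(u(x)^2+v(x)^2+w(x)^2\big),\qquad Q_r=h\Z^n\cap[-r,r]^n .
\]

\begin{theorem}[Approximation]\label{th-approx}
Fix a smooth solution of~\eqref{eq-system} on $\R^n\times[0,t_*]$, a charge $\beta$, and $r>0$. There is a constant $C$, independent of $h$, with the following properties.
\begin{itemize}
\item[(a)] If the system is tame, then for each discrete solution and each $t\le t_*$,
\[
d_r\big(z(t),\bar z(t)\big)\le C\Big(h^2+d_{r+(n+1)t_*}\big(z(0),\bar z(0)\big)\Big).
\]
\item[(b)] Suppose that the system is tame or $n\le3$. If $z(0)=\bar z(0)$ and $h$ is small enough, then $d_r(z(t),\bar z(t))\le Ch^2$ for $t\le t_*$, and for $t\le t_*-\tau$ we have
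\[
h^n\sum_{x\in Q_r}\Big(\big|J^0_\beta(x,t)-\bar J^0_\beta(x,t)\big|+\sum_j\big|J^j_\beta(x,t)-\bar J^j_\beta(x+\tfrac h2e_j,t+h)\big|\Big)\le Ch^2 .
\]
\end{itemize}
\end{theorem}

\subsection{Summit}\label{ssec-summit}

Let $V,V'$ be orthogonal representations of $G$, and let $W\colon V\to V'$ be a smooth equivariant map. Raise indices by $\eta=\operatorname{diag}(1,-1,\dots,-1)$ and sum over repeated Greek indices. With $F_{\mu\nu}=[D_\mu,D_\nu]$, the \emph{Yang--Mills--Higgs Lagrangian} and its energy-momentum tensor are
\begin{align}
\mathcal L&=-\tfrac14\langle F_{\mu\nu},F^{\mu\nu}\rangle+\half\langle D_\mu\phi,D^\mu\phi\rangle-\half|W(\phi)|^2,\label{eq-L}\\
\bar T^{\mu\nu}&=-\langle F^{\mu\rho},F^\nu{}_\rho\rangle+\langle D^\mu\phi,D^\nu\phi\rangle-\eta^{\mu\nu}\mathcal L.\label{eq-T}
\end{align}
If $n>3$, assume that $|dW_\phi|\le C(1+|\phi|)$. The Higgs potential corresponds to $W=c(|\phi|^2-1)$, the massive $\phi^4$ potential to $W=(m\phi,c|\phi|^2)$, and the pure Yang--Mills theory to $V=V'=0$.

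\begin{theorem}[Energy-momentum conservation for interacting fields]\label{th-main}
There is a Dirac system with charges $\beta_0=1,\beta_1,\dots,\beta_n$ whose kick is a matrix exponential, and such that the discrete tensor $T^{\mu\nu}:=J^\mu_{\beta_\nu}$ has the following properties.
\begin{enumerate}
\item It is gauge invariant and satisfies~\eqref{eq-cons} for each $\nu$ and each discrete solution.
\item At each vertex $T^{00}=\half|\psi|^2\ge\big(\sum_j(T^{0j})^2\big)^{1/2}$.
\item Each smooth solution of the Euler--Lagrange equations of~\eqref{eq-L} in the temporal gauge is a solution of the Dirac system, with $\psi=(F,D\phi,W(\phi))$. The discrete solution starting from its sample converges to it, and $T^{\mu\nu}$ converges to tensor~\eqref{eq-T}, with error $O(h^2)$ in the sense of Theorem~\ref{th-approx}(b).
\end{enumerate}
For the pure Yang--Mills field with $n=3$, the field $\psi$ consists of the electric field, the magnetic field, and two $\g$-valued scalars.
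\end{theorem}

Let $n=3$, and let $\half|W|^2$ be a polynomial of degree at most $4$ vanishing at $0$. D.~Eardley and V.~Moncrief \cite{EM} proved that initial data which lie in all Sobolev spaces $H^k(\R^3)$ and satisfy the Gauss constraint give a smooth solution for all time. Thus we get the following.

\begin{corollary}\label{cor-global}
For each such potential and all such initial data, the convergence in Theorem~\ref{th-main} holds on every finite time interval.
\end{corollary}

\subsection{Limitations}\label{ssec-limit}

The scheme is not derived from a Lagrangian, and we prove nothing about Wilson's equations.

The magnetic components of $\psi$ are not exactly the curvature of $U$, and the Gauss law is not exact. In the setting of Theorem~\ref{th-main}(3) both hold up to $O(h)$ in the mean square, because a difference quotient loses one power of $h$. In this respect Wilson's scheme is better.

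Angular momentum is not conserved exactly. By Theorem~\ref{th-bound} this cannot be avoided in our class of schemes.

The conservation laws hold for all states and all times. Convergence is proved only for smooth solutions, and the constants depend on the time interval.

\subsection{Overview}

In \S\ref{sec-ex} we write three field theories as Dirac systems. In \S\ref{sec-gen} we pass from grids to triangulations, and from our scheme to arbitrary linear ones. All proofs are collected in \S\ref{sec-proofs}. Only Corollary~\ref{cor-global} relies on a cited theorem. Open problems are in \S\ref{sec-open}.

\section{Examples}\label{sec-ex}

\subsection{The Yang--Mills--Higgs field}\label{ssec-YMH}

Let $\Lambda$ be the exterior algebra on $dx^0,\dots,dx^n$, with the monomials as an orthonormal basis. Let $\varepsilon_\mu=dx^\mu\wedge\cdot\,$, and let $\iota_\mu$ be its adjoint. Put
\begin{gather*}
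\gamma_0=\varepsilon_0+\iota_0,\qquad\gamma_j=\varepsilon_j-\iota_j,\qquad
\tilde\gamma_0=\varepsilon_0-\iota_0,\qquad\tilde\gamma_j=\varepsilon_j+\iota_j,\\
\alpha_j=\gamma_0\gamma_j,\qquad\beta_j=\tilde\gamma_j\tilde\gamma_0,\qquad
H=(\Lambda^{\rm even}\otimes\g)\oplus(\Lambda^{\rm odd}\otimes V)\oplus(\Lambda^{\rm even}\otimes V').
\end{gather*}
Let $E_j$ be the coefficient of $dx^0\wedge dx^j$ in the first summand, and $p$ the coefficient of $dx^0$ in the second one. Define $R_\phi\colon\g\to V$ by $R_\phi\xi=\xi\phi$, and put
\[
N=M(\phi)\psi,\qquad M(\phi)=\gamma_0\otimes\mathcal M_\phi,\qquad
\mathcal M_\phi=\begin{pmatrix}0&-R_\phi^*&0\\ R_\phi&0&-dW_\phi^*\\ 0&dW_\phi&0\end{pmatrix}\ \text{ on }\ \g\oplus V\oplus V'.
\]

\begin{proposition}\label{prop-YMH}
These data form a Dirac system, which is tame if $|dW_\phi|\le C(1+|\phi|)$. The operators $\beta_0=1,\beta_1,\dots,\beta_n$ are charges, and $\beta_j\beta_k+\beta_k\beta_j=2\delta_{jk}$. For each solution of the Euler--Lagrange equations of~\eqref{eq-L} in the temporal gauge, the field
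\begin{equation}\label{eq-psi}
\psi=(F,P,W(\phi)),\qquad\text{where}\quad F=\sum_{\mu<\nu}F_{\mu\nu}\,dx^\mu\wedge dx^\nu,\quad P=D_\mu\phi\,dx^\mu,
\end{equation}
satisfies~\eqref{eq-system}, and $\half\langle\psi,\alpha_\mu\beta_\nu\psi\rangle=\bar T^{\mu\nu}$.
\end{proposition}

For $n=2$ and $V=V'=0$ this is the system of the Quick start.

\begin{remark}
Topological charges arise in the same way. For $n=4$ the operator $\beta=\tilde\gamma_1\tilde\gamma_2\tilde\gamma_3\tilde\gamma_4$ is a charge, and $q_\beta(F)$ is proportional to the instanton density. It is an involution anticommuting with all $\beta_j$. Hence the Bogomolny bound $(T^{00})^2\ge\sum_j(T^{0j})^2+(J^0_\beta)^2$ holds exactly on the lattice.
\end{remark}

\subsection{Sigma models}

Now constrain $\phi$ in~\eqref{eq-L} to a compact $G$-invariant submanifold $\mathcal N\subset V$ without boundary. Let $\Theta(\phi)$ be the orthogonal projection to $T_\phi\mathcal N$. Extend $\Theta$ to a smooth equivariant function on $V$ with compact support and with values in symmetric matrices. Put $\Omega(\phi,b)=[d\Theta_\phi(b),\Theta(\phi)]$ for $b\in V$. Such skew-symmetric potentials are standard in the theory of harmonic maps \cite{He}.

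Modify the system of \S\ref{ssec-YMH} in two ways. Replace $dW_\phi$ by $dW_\phi\Theta(\phi)$. Add to $M$ the operator $\sum_\mu\alpha_\mu\otimes\Omega(\phi,P_\mu)$ acting on the second summand of $H$, where $P_\mu$ is the coefficient of $dx^\mu$ in that summand of $\psi$.

\begin{proposition}\label{prop-sigma}
The modified system is tame. The other assertions of Proposition~\ref{prop-YMH} hold for it and the constrained Lagrangian. Thus properties 1--3 in Theorem~\ref{th-main} hold for gauged sigma models in every dimension.
\end{proposition}

The discrete field $\phi$ takes values in $V$ and lies on $\mathcal N$ only up to the error of the scheme.

\subsection{The Dirac field}

Let $\zeta$ be a field with values in a unitary representation of $G$. Let $a_0=1$, and let $a_1,\dots,a_n$ be anticommuting Hermitian involutions commuting with $G$. Let $m(\phi)$ be a smooth equivariant Hermitian matrix, which describes masses and Yukawa couplings. Add to~\eqref{eq-L} the term $\langle\zeta,ia_\mu D_\mu\zeta-m(\phi)\zeta\rangle$. On solutions, it contributes $\langle\zeta,ia_\mu D^\nu\zeta\rangle$ to the canonical energy-momentum tensor.

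Define $I^\nu\in\g$ and $\Upsilon\in V$ by $\langle I^\nu,\xi\rangle=\langle\zeta,ia_\nu\xi\zeta\rangle$ and $\langle\Upsilon,b\rangle=\langle\zeta,dm_\phi(b)\zeta\rangle$ for all $\xi\in\g$, $b\in V$. Put $\Sigma=(I_\nu dx^\nu,\Upsilon,0)$. For $f\in H$ define a Hermitian matrix $\mathcal B(\phi,f)$ by
\[
\langle\zeta,\mathcal B(\phi,f)\zeta\rangle=\langle f,\gamma_0\Sigma\rangle\qquad\text{for all }\zeta .
\]
Enlarge $\psi$ by $\zeta$ and by fields $\kappa^0,\dots,\kappa^n$ of the same type as $\zeta$. Replace the last equation in~\eqref{eq-system} by
\begin{equation}\label{eq-fermion}
\begin{gathered}
\alpha_\mu D_\mu\psi=M(\phi)\psi-\gamma_0\Sigma,\qquad a_\mu D_\mu\zeta=-im(\phi)\zeta,\\
a_\mu D_\mu\kappa^\nu=-im(\phi)\kappa^\nu+\mathcal B(\phi,\beta_\nu\psi)\zeta .
\end{gathered}
\end{equation}

\begin{proposition}\label{prop-fermion}
This is a Dirac system, and the forms $\half\langle\psi,\beta_\nu\psi\rangle+\langle\zeta,\kappa^\nu\rangle$ define charges. Each solution of the Euler--Lagrange equations in the temporal gauge satisfies it, with $\psi$ given by~\eqref{eq-psi} and $\kappa^\nu=iD^\nu\zeta$. The continuum currents are then $\bar T^{\mu\nu}+\langle\zeta,ia_\mu D^\nu\zeta\rangle$.
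\end{proposition}

So Theorems~\ref{th-cons} and~\ref{th-approx}(b) apply for $n=3$ to classical theories of the type of the Standard Model. This example is weaker than the previous two: the energy is indefinite, as in the continuum, and the fields $\kappa^\nu$ do not act back on the others.

\section{Generalizations}\label{sec-gen}

\subsection{Triangulations}

Triangulate the torus $\R^n/\Z^n$ by straight simplices with edges of length at most $h\le1$. For an edge $xy$, let $y-x\in\R^n$ be its vector. Let $\lambda_x$ be the piecewise-linear function equal to $1$ at the vertex $x$ and to $0$ at the other vertices. As usual in finite element methods, put
\[
m_x=\int\lambda_x,\qquad c_{xy}=\int\lambda_x\nabla\lambda_y,\qquad\alpha(c)=\sum_jc_j\alpha_j .
\]
States, drifts, and kicks are defined as in Definition~\ref{def-step}. The \emph{move} $X$ replaces $\psi$ by the solution $\psi'$ of the linear system
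\begin{equation}\label{eq-CN}
\psi'-\psi=-\tau\,\mathsf D_U\hat\psi,\qquad\hat\psi=\frac{\psi+\psi'}2,\qquad
\mathsf D_Uf(x):=\frac1{m_x}\sum_{\text{edges }xy}\alpha(c_{xy})U(xy)f(y).
\end{equation}
Here $\tau\in(0,1]$ is arbitrary. The time step is $Y_{\tau/2}K_{\tau/2}XK_{\tau/2}Y_{\tau/2}$. The density of a charge $\beta$ is $J^0_\beta=q_\beta(\psi)$, as before. Its flux through an edge is
\[
J_\beta(xy,t)=\big\langle\hat\psi(x),\beta\,\alpha(c_{xy})U(xy)\hat\psi(y)\big\rangle,
\]
where $U$ and $\hat\psi$ are those of the move in the step from $t$ to $t+\tau$.

A triangulation is \emph{$\sigma$-regular}, if for any two $n$-simplices with a common vertex (possibly equal) the diameter of the first is at most $\sigma$ times the inradius of the second. Put $d(z,z')^2=\sum_xm_x(u(x)^2+v(x)^2+w(x)^2)$, in notation~\eqref{eq-uvw}.

\begin{theorem}\label{th-triang}
On each triangulation the time step is well defined, invertible, and commutes with gauge transformations. The densities and fluxes are gauge invariant. For each charge $\beta$ and each set $S$ of vertices,
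\begin{equation}\label{eq-integral}
\sum_{x\in S}m_x\big(J^0_\beta(x,t+\tau)-J^0_\beta(x,t)\big)+\tau\sum_{\text{\rm edges }xy:\ x\in S,\ y\notin S}J_\beta(xy,t)=0 .
\end{equation}
Suppose further that the system is tame. Fix $\sigma$, $\beta$, and a smooth solution on the torus for $0\le t\le t_*$. There is a constant $C$ such that on each $\sigma$-regular triangulation
\[
d\big(z(t),\bar z(t)\big)\le C\big(h+\tau+d(z(0),\bar z(0))\big)\qquad\text{for }t\le t_*.
\]
If $z(0)=\bar z(0)$, then for $t\le t_*-\tau$ also
\[
\sum_xm_x\big|J^0_\beta-\bar J^0_\beta\big|(x,t)+\sum_{xy}|y-x|\,\Big|J_\beta(xy,t)-2\sum_j(c_{xy})_j\bar J^j_\beta(x,t)\Big|\le C(h+\tau).
\]
\end{theorem}

No relation between $h$ and $\tau$ is needed. The vector $2c_{xy}$ plays the role of the area vector of the face dual to $xy$. For $\beta=\beta_\nu$, identity~\eqref{eq-integral} is the integral form of energy-momentum conservation for Yang--Mills--Higgs fields.

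\subsection{Arbitrary linear schemes}

The auxiliary components and the loss of angular momentum are forced already in the linear case.

\begin{definition}
A \emph{conservative scheme with $m$ components} consists of a time step $\tau>0$, an orthogonal operator $S\psi(x)=\sum_aS_a\psi(x+a)$ on $\ell^2(\Z^n;\R^m)$, where the sum is finite, and symmetric $m\times m$ matrices $\beta_j$. We require that $S$ preserves the momenta $\sum_xq_{\beta_j}(\psi(x))$ for all $\psi$. We also require that the energy density $\half|\psi|^2$ dominates the momentum density, that is, $\beta(\omega):=\sum_j\omega_j\beta_j\le1$ for all unit vectors $\omega$.

Let $P_0$ be the orthogonal projection to $H_0=\ker(\sum_aS_a-1)$. The long waves of the scheme are described by the equation $\partial_t\psi+\sum_j\alpha_j\partial_j\psi=0$ in $H_0$, where $\alpha_j:=-\tau^{-1}P_0(\sum_aa_jS_a)P_0$. The scheme \emph{carries $l$ polarizations of light}, if for each unit $\omega$ there is an $l$-dimensional subspace of $H_0$ on which $\alpha(\omega)u=u$ and $\langle u,\beta(\omega)u\rangle=|u|^2$.
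\end{definition}

The last two equations say that the wave travels with unit speed and that its momentum equals its energy.

\begin{theorem}\label{th-bound}
If $n\ge2$ and a conservative scheme with $m$ components carries $l\ge1$ polarizations of light, then $m\ge4l$. Such a scheme does not conserve any angular momentum of the form $\half\sum_x\langle\psi,(x_1\beta_2-x_2\beta_1+\Gamma)\psi\rangle$ for all finitely supported $\psi$, where $\Gamma$ is a symmetric translation-invariant operator of finite range.
\end{theorem}

For electrodynamics with $n=3$ we have $l=2$, and our scheme has $m=8$. So the bound is attained.

\section{Proofs}\label{sec-proofs}

\subsection{Conservation}

\begin{proof}[Proof of Theorem~\ref{th-cons}]
The drift respects the relation $U(yx)=U(xy)^{-1}$, because $E_{yx}=-E_{xy}$. All three operations commute with gauge transformations, because the data of the system are equivariant. The inverses of $Y_s$ and $K_s$ are $Y_{-s}$ and $K_{-s}$. The inverse of $X_j$ is obtained by interchanging $\Pi_j^+$ and $\Pi_j^-$. Regard $U(xy)$ as attached to $x$. Then drifts and moves have range $h$, and kicks have range $0$. The total is $(2n+2)h=(n+1)\tau$.

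The form $q_\beta$ is $G$-invariant, hence $J^\mu_\beta$ is gauge invariant. A drift does not change $\psi$. A kick does not change $q_\beta(\psi(x))$, because $\langle\beta\psi,N\rangle=0$. Since $\beta$ commutes with $\alpha_j$, we have $q_\beta(u)=q_\beta(\Pi^+_ju)+q_\beta(\Pi^-_ju)$. Hence the move $X_j$ changes $q_\beta(\psi(x))$ by
\[
q_\beta(\Pi_j^+\psi(x_-))+q_\beta(\Pi_j^-\psi(x_+))-q_\beta(\Pi_j^+\psi(x))-q_\beta(\Pi_j^-\psi(x))=\Phi_j(x_-)-\Phi_j(x).
\]
Summing over the $2n$ moves and dividing by $\tau=2h$, we get~\eqref{eq-cons}.
\end{proof}

\subsection{Approximation}

Constants below depend on the system and on the smooth solution in a bounded region. They do not depend on $h$, $\tau$, or the discrete solution. We use the following condition.
\begin{equation}\label{eq-onesided}
\begin{gathered}
\text{For all $(\phi,\psi)$ and all $(\phi',\psi')$ in a given bounded set,}\\
\langle N(\phi,\psi)-N(\phi',\psi'),\psi-\psi'\rangle\le C|\psi-\psi'|\big(|\psi-\psi'|+|\phi-\phi'|\big).
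\end{gathered}
\end{equation}
It holds if $N$ has compact support. It also holds for a tame system. Indeed, by skew-symmetry the left side equals $\langle(M(\phi,\psi)-M(\phi',\psi'))\psi',\psi-\psi'\rangle$. The difference of the two matrices is at most $C(|\psi-\psi'|+|\phi-\phi'|)$, by smoothness for nearby arguments and by linear growth for distant ones.

\begin{lemma}[Stability]\label{l-stab}
Assume~\eqref{eq-onesided}. Let $O$ be one of $Y_h,K_h,X_j$. Let $z$ be any state, and let $z'$ be a state with $\phi',\psi'$ bounded by a given constant on $Q_{r+h}$. Then $d_r(Oz,Oz')\le(1+Ch)\,d_{r+h}(z,z')$. For $O=K_h$ one may replace $r+h$ by $r$.
\end{lemma}

\begin{proof}
Use notation~\eqref{eq-uvw}. For skew-symmetric matrices $|e^a-e^b|\le|a-b|$, and the norm is invariant under multiplication by elements of $G$. Thus a drift $Y_s$ increases $v(x)$ by at most $Csu(x)$, and increases $w(x)$ by at most $Cs(u(x)+\max_{xy}u(y))$. By~\eqref{eq-onesided} and Gronwall's inequality, a kick $K_s$ with $s\le1$ increases $u(x)$ by at most $Cs(u(x)+v(x))$.

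For a move, show the dependence on $U$ and write
\[
X_j[U]\psi-X_j[U']\psi'=X_j[U](\psi-\psi')+(X_j[U]-X_j[U'])\psi'.
\]
Since $|X_j[U]f(x)|^2=|\Pi_j^+f(x_-)|^2+|\Pi_j^-f(x_+)|^2$, the $\ell^2(Q_r)$-norm of the first term is at most the $\ell^2(Q_{r+h})$-norm of $\psi-\psi'$. The second term at $x$ is at most $Chw(x)$, because the representation of $G$ on $H$ is a Lipschitz map. In all three cases the triangle inequality in $\ell^2$ finishes the proof.
\end{proof}

\begin{lemma}[Transport along an edge]\label{l-edge}
For an edge $xy$ of length $\ell\le1$, put $a(t)=\half E_{xy}\bar\psi(x,t)$ and $b(t)=\half E_{xy}\bar\psi(y,t)$. Then for $0\le s\le2$ the transport $\bar U=\bar U(xy)$ satisfies
\[
\bar U(t+s)=\bar U(t)+\Big(\int_t^{t+s}a\Big)\bar U(t)+\bar U(t)\Big(\int_t^{t+s}b\Big)+O(s\ell^3+s^2\ell^2).
\]
\end{lemma}

\begin{proof}
Put $x_\rho=x+\rho(y-x)$. Differentiating the equation of parallel transport in time and using $\partial_t\bar A_j=E_j\bar\psi$, we get
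\[
\partial_t\bar U(xy)=\int_0^1\bar U(xx_\rho)\,E_{xy}\bar\psi(x_\rho)\,\bar U(x_\rho y)\,d\rho .
\]
Each derivative of the integrand in $\rho$ applies the covariant derivative along $y-x$ to the middle factor. So the second derivative is $O(\ell^3)$, and the trapezoid rule gives $\partial_t\bar U=a\bar U+\bar Ub+O(\ell^3)$. Integrate in time, using that $a,b=O(\ell)$ and that $\bar U$ changes by $O(s\ell)$.
\end{proof}

\begin{lemma}[Consistency]\label{l-consist}
Step~\eqref{eq-step} takes $\bar z(t)$ to a state which differs from $\bar z(t+\tau)$ by $O(h^3)$ in $\phi,\psi$ and by $O(h^4)$ in $U$. The fluxes computed during this step equal $\bar J^j_\beta(x+\frac h2e_j,t+h)+O(h^2)$. The bounds are uniform on bounded sets.
\end{lemma}

\begin{proof}
\emph{The first drift.} It gives $\bar\phi(t+h)+O(h^2)$ and, by Lemma~\ref{l-edge}, $\bar U(t+h)+O(h^3)$. Replace these by the exact values $\bar\phi(t+h)$ and $\bar U(t+h)$ in the kicks and moves. This changes all the intermediate values of $\psi$ by $O(h^3)$.

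\emph{The kicks and moves.} After the replacement, these operations make sense for smooth functions $f\colon\R^n\to H$. Put
\[
L_0(f)=N(\bar\phi,f),\qquad L_j(f)=-\alpha_jD_jf,\qquad L=L_0+\dots+L_n,
\]
with the coefficients taken at time $t+h$. Let $L_\mu'(f)$ be the linearization of $L_\mu$ at $f$. The covariant Taylor formula gives $\bar U(xx_\pm)f(x_\pm)=(f\pm hD_jf+\half h^2D_j^2f)(x)+O(h^3)$. Since $\alpha_j^2=1$, each of the operations $K_h$ (for $\mu=0$) and $X_\mu$ (for $\mu\ge1$) has the expansion
\[
f\mapsto f+hL_\mu(f)+\half h^2L_\mu'(f)L_\mu(f)+O(h^3).
\]
The remainders are $O(h^3)$ together with their space derivatives, so we may substitute the expansions into one another. In the symmetric product~\eqref{eq-step}, each term $L'_\mu(f)L_\nu(f)$ gets the total coefficient $2h^2$. Hence for $f=\bar\psi(t)$ the result is
\[
f+\tau L(f)+\half\tau^2L'(f)L(f)+O(h^3).
\]
On the other hand, $\partial_t\bar\psi=L^t(\bar\psi)$, where $L^t$ is $L$ with the coefficients at time $t$. Thus
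\[
\bar\psi(t+\tau)=f+\tau L^t(f)+\half\tau^2\big((\partial_tL^t)(f)+(L^t)'(f)L^t(f)\big)+O(h^3).
\]
The two expressions agree up to $O(h^3)$, because $L=L^t+\frac\tau2\partial_tL^t+O(h^2)$.

\emph{The second drift.} The two drifts together give
\begin{gather*}
\phi=\bar\phi(t)+h\,p\bar\psi(t)+h\,p\bar\psi(t+\tau)+O(h^4),\\
U=\bar U(t)+h\big(a(t)+a(t+\tau)\big)\bar U(t)+h\,\bar U(t)\big(b(t)+b(t+\tau)\big)+O(h^4),
\end{gather*}
where $a,b$ are as in Lemma~\ref{l-edge}. They are $O(h)$ together with their time derivatives. The trapezoid rule in time and Lemma~\ref{l-edge} give the required bounds for $\phi$ and $U$.

\emph{The fluxes.} Let $o$ be the midpoint of the edge $xx_+$. For a smooth $f$ put
\[
f^\circ=\Pi_j^+\bar U(ox)f(x)+\Pi_j^-\bar U(ox_+)f(x_+)=\big(f+\tfrac h2L_j(f)\big)(o)+O(h^2).
\]
Expression~\eqref{eq-flux} for $f$ equals $\half\langle f^\circ,\alpha_j\beta f^\circ\rangle$. Up to $O(h^2)$, the fields before the two moves $X_j$ are
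\[
\bar\psi(t)+h(L_0+\dots+L_{j-1})(\bar\psi(t))\qquad\text{and}\qquad\bar\psi(t)+h(2L-L_0-\dots-L_j)(\bar\psi(t)).
\]
So the two vectors $f^\circ$ differ by $O(h)$, and their mean is $(\bar\psi(t)+hL(\bar\psi(t)))(o)+O(h^2)=\bar\psi(o,t+h)+O(h^2)$. The mean of a quadratic form at two such vectors is its value at $\bar\psi(o,t+h)$ up to $O(h^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-approx}]
First assume~\eqref{eq-onesided}. Put $r_k=r+(n+1)(t_*-k\tau)$ and $\Delta_k=d_{r_k}(z(k\tau),\bar z(k\tau))$. Apply the operations of~\eqref{eq-step} one by one to both $z(k\tau)$ and $\bar z(k\tau)$. The states obtained from the latter are uniformly bounded on the cubes in question. Lemmas~\ref{l-stab} and~\ref{l-consist} give
\[
\Delta_{k+1}\le(1+Ch)\Delta_k+Ch^3 .
\]
Since $k\le t_*/\tau$, we get $\Delta_k\le C(h^2+\Delta_0)$. This proves (a).

If $z(0)=\bar z(0)$, the same argument shows that all the intermediate states of the two computations are at distance $O(h^2)$. Each density or flux is a quadratic expression in the intermediate values of $\psi$. We have $|q_\beta(f)-q_\beta(f')|\le C|f-f'|(|f'|+|f-f'|)$. Apply the estimate with $r+1$ in place of $r$ and use the Cauchy--Schwarz inequality. We see that the currents of the two computations differ by $O(h^2)$ in the norm of (b). Together with Lemma~\ref{l-consist}, this proves (b) under assumption~\eqref{eq-onesided}.

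Now let $n\le3$ and let $N$ be arbitrary. Take a ball in $V\times H$, centered at $0$, which contains the $1$-neighborhood of the values of $(\bar\phi,\bar\psi)$ on the bounded region used above. Multiply $N$ by an invariant cutoff function equal to $1$ on this ball. The modified system satisfies~\eqref{eq-onesided}, and the smooth solution still solves it in that region. So (b) holds for the modified scheme. On the shrinking cubes its errors in $\phi,\psi$ are therefore $O(h^{2-n/2})$ at each vertex, also for the intermediate states. For small $h$ it follows that all the values of $(\phi,\psi)$, including those during the kicks, stay in the ball. By induction the modified and the original schemes coincide on these cubes.
\end{proof}

\subsection{Generalizations}

\begin{proof}[Proof of Theorem~\ref{th-triang}]
We have $\int\nabla(\lambda_x\lambda_y)=0$, and the functions $\lambda_y$ reproduce affine functions near $x$. Hence $c_{xx}=0$ and
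\begin{equation}\label{eq-c}
c_{yx}=-c_{xy},\qquad\sum_yc_{xy}=0,\qquad\sum_y(c_{xy})_j(y-x)_k=m_x\delta_{jk}.
\end{equation}
By the first identity, $\mathsf D_U$ is skew-symmetric for the scalar product $\sum_xm_x\langle f(x),g(x)\rangle$. Thus $1+\frac\tau2\mathsf D_U$ has an inverse of norm at most $1$, and $X$ acts on $\psi$ as an orthogonal operator. Gauge covariance is checked as on the grid. The same identity gives $J_\beta(yx)=-J_\beta(xy)$. By~\eqref{eq-CN},
\[
m_x\big(q_\beta(\psi'(x))-q_\beta(\psi(x))\big)=m_x\langle\beta\hat\psi(x),\psi'(x)-\psi(x)\rangle=-\tau\sum_yJ_\beta(xy).
\]
Drifts and kicks do not change $q_\beta(\psi)$. Summing over $x\in S$, we get~\eqref{eq-integral}.

Now let the triangulation be $\sigma$-regular. Then each vertex has at most $C$ neighbors, and for each edge $m_y\le Cm_x$ and $|c_{xy}|\,|y-x|\le Cm_x$. Therefore the proof of Lemma~\ref{l-stab} applies to $Y_{\tau/2}$ and $K_{\tau/2}$ and gives the factor $1+C\tau$. For smooth $f$, identities~\eqref{eq-c} and the covariant Taylor formula give
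\begin{equation}\label{eq-Dcons}
\Big|\mathsf D_Uf(x)-\sum_j\alpha_jD_jf(x)\Big|\le C\big(h+w(x)\big),
\end{equation}
where $w$ compares $U$ with the transport $\bar U$ of the connection used in $D_j$.

Put $f=\bar\psi(t)$, $g_0=N(\bar\phi(t),f)$, and $g_1=\partial_t\bar\psi(t)-g_0=-\sum_j\alpha_jD_jf$. Let $z^0=\bar z(t)$ and $z^5=\bar z(t+\tau)$. Let $z^1,\dots,z^4$ be the states with $U=\bar U(t+\frac\tau2)$, $\phi=\bar\phi(t+\frac\tau2)$, and $\psi$ equal to
\[
f,\qquad f'=f+\tfrac\tau2g_0,\qquad f''=f'+\tau g_1,\qquad\bar\psi(t+\tau),
\]
respectively. We claim that the $i$-th operation $O_i$ of the step satisfies, for each state $z$,
\begin{equation}\label{eq-chain}
d(O_iz,z^i)\le(1+C\tau)\,d(z,z^{i-1})+C\tau(h+\tau).
\end{equation}
For drifts and kicks we have $d(O_iz^{i-1},z^i)\le C\tau(h+\tau)$ by the Taylor formula and Lemma~\ref{l-edge}, so~\eqref{eq-chain} follows from stability. For the move, \eqref{eq-CN} gives
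\[
\big(1+\tfrac\tau2\mathsf D_U\big)(\psi'-f'')=\big(1-\tfrac\tau2\mathsf D_U\big)(\psi-f')-\tau\Big(g_1+\mathsf D_U\frac{f'+f''}2\Big).
\]
By~\eqref{eq-Dcons} the last bracket at $x$ is at most $C(h+\tau+w(x))$. Applying the inverse of $1+\frac\tau2\mathsf D_U$, we get~\eqref{eq-chain}. Iterating it proves the bound for $d(z(t),\bar z(t))$.

Let $z(0)=\bar z(0)$. By~\eqref{eq-chain}, the field $\hat\psi-f$ is $O(h+\tau)$ in the weighted $\ell^2$-norm. So is $\max_{xy}|U(xy)\hat\psi(y)-f(x)|$, because $|U(xy)-1|\le h(w(x)+C)$. Finally, $2\sum_j(c_{xy})_j\bar J^j_\beta=\langle f,\beta\alpha(c_{xy})f\rangle$. The last bound of the theorem now follows from $|c_{xy}|\,|y-x|\le Cm_x$ and the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-bound}]
Since $S$ is orthogonal and preserves the momenta, each $\beta_j$ commutes with all $S_a$. So it preserves $H_0$ and commutes with all $\alpha_k$. The matrix $\sum_aS_ae^{ik\cdot a}$ is unitary for real $k$. Differentiating this relation at $k=0$ and compressing to $H_0$, we see that the $\alpha_j$ are symmetric.

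The complex algebra generated by the $\alpha_j$ is closed under taking adjoints, hence semisimple. Therefore $H_0\otimes\mathbb C=\bigoplus_i\mathcal A_i\otimes\mathcal B_i$, where the $\alpha_j$ act on the first factors and the $\beta_j$ on the second ones. Let $a_i$ and $b_i$ be the minima, over unit vectors $\omega$, of the multiplicity of the eigenvalue $1$ of $\alpha(\omega)$ on $\mathcal A_i$ and of $\beta(\omega)$ on $\mathcal B_i$. The sphere is connected and the matrices are analytic in $\omega$, so each minimum is attained on an open dense set. Choose $\omega$ such that all the minima are attained at both $\omega$ and $-\omega$. Since $\alpha(-\omega)=-\alpha(\omega)$ and $\beta(-\omega)=-\beta(\omega)$, we get $2a_i\le\dim\mathcal A_i$ and $2b_i\le\dim\mathcal B_i$.

As $\beta(\omega)\le1$, the equality $\langle u,\beta(\omega)u\rangle=|u|^2$ implies $\beta(\omega)u=u$. Hence
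\[
l\le\sum_ia_ib_i\le m/4 .
\]

Suppose that an angular momentum is conserved. Then $S$ commutes with $x_1\beta_2-x_2\beta_1+\Gamma$ on finitely supported functions. The commutator $[S,x_j]$ is the translation-invariant operator with coefficients $a_jS_a$. Let $\Gamma_a$ be the coefficients of $\Gamma$. Summing all the coefficients in the commutation relation gives
\[
\sum_a(a_1S_a\beta_2-a_2S_a\beta_1)+\Big[\sum_aS_a,\sum_a\Gamma_a\Big]=0 .
\]
The compression of the last term to $H_0$ vanishes, so $\alpha_1\beta_2=\alpha_2\beta_1$ on $H_0$. Take $i$ with $a_i,b_i\ge1$. Then $\alpha(\omega)\ne0$ on $\mathcal A_i$ for all unit $\omega$, so $\alpha_1$ and $\alpha_2$ are linearly independent there. The identity $\alpha_1\otimes\beta_2=\alpha_2\otimes\beta_1$ now forces $\beta_1=0$ on $\mathcal B_i$. This contradicts $b_i\ge1$.
\end{proof}

\subsection{Proofs of examples}

\begin{proof}[Proof of Proposition~\ref{prop-YMH}]
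\emph{The algebra.} We have $\varepsilon_\mu\iota_\nu+\iota_\nu\varepsilon_\mu=\delta_{\mu\nu}$. Hence the $2n+2$ operators $\gamma_\mu,\tilde\gamma_\mu$ anticommute pairwise. The operators $\gamma_0,\tilde\gamma_j$ are symmetric with square $1$, and $\gamma_j,\tilde\gamma_0$ are skew-symmetric with square $-1$. It follows that $\alpha_j,\beta_j$ are symmetric involutions, that distinct $\beta_j$ anticommute, and that $\beta_j$ commutes with every $\gamma_\mu$. Both $\alpha_j$ and $\beta_j$ preserve the parity of the degree, so they act on $H$.

The matrix $M(\phi)$ preserves $H$ and is equivariant. It is skew-symmetric, because $\gamma_0$ is symmetric and $\mathcal M_\phi$ is skew-symmetric. It commutes with $\beta_\nu$, hence $\langle\beta_\nu\psi,M\psi\rangle=0$. Since $R_\phi$ is linear in $\phi$, the assertion on tameness is clear.

\emph{The equations.} The Euler--Lagrange equations are
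\[
D^\mu F_{\mu\nu}=-R_\phi^*D_\nu\phi,\qquad D^\mu D_\mu\phi=-dW_\phi^*\,W(\phi).
\]
Consider the operator $\mathcal D=\gamma_\mu D_\mu=\varepsilon_\mu D_\mu+\iota_\mu D^\mu$. We have the Bianchi identity $\varepsilon_\mu D_\mu F=0$ and the identity $\varepsilon_\mu D_\mu P=R_\phi F$. By equivariance, $D_\mu(W(\phi))=dW_\phi D_\mu\phi$. Therefore
\[
\mathcal DF=-R_\phi^*P,\qquad\mathcal DP=R_\phi F-dW_\phi^*\,W(\phi),\qquad\mathcal D(W(\phi))=dW_\phi P .
\]
That is, $\mathcal D\psi=\mathcal M_\phi\psi$. Multiplying by $\gamma_0$ gives the last equation in~\eqref{eq-system}. The first two hold because $F_{0j}=\partial_tA_j$ and $D_0\phi=\partial_t\phi$ in the temporal gauge.

\emph{The tensor.} Put $\theta=\gamma_0\tilde\gamma_0$. It is $-1$ on monomials containing $dx^0$ and $+1$ on the others. The degree-preserving parts of $\alpha_j$ and of $\beta_j$ both equal $-\varepsilon_0\iota_j-\varepsilon_j\iota_0$. The degree-preserving part of $\alpha_j\beta_k=\theta\gamma_j\tilde\gamma_k$ is $\theta(\varepsilon_j\iota_k+\varepsilon_k\iota_j-\delta_{jk})$. Each of the three components of~\eqref{eq-psi} is homogeneous, so
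\begin{gather*}
\half\langle\psi,\alpha_j\psi\rangle=\half\langle\psi,\beta_j\psi\rangle=-\langle\iota_0\psi,\iota_j\psi\rangle,\\
\half\langle\psi,\alpha_j\beta_k\psi\rangle=\langle\iota_j\psi,\theta\iota_k\psi\rangle-\half\delta_{jk}\langle\psi,\theta\psi\rangle .
\end{gather*}
Here $\iota_\mu\psi=(F_{\mu\rho}dx^\rho,D_\mu\phi,0)$ and $\half\langle\psi,\theta\psi\rangle=-\mathcal L$. Substituting, we get the components $\bar T^{0j}=\bar T^{j0}$ and $\bar T^{jk}$ of~\eqref{eq-T}. Finally, $\bar T^{00}=\half|\psi|^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-main}]
Take the system of \S\ref{ssec-YMH}. Its kick is $\psi\mapsto e^{sM(\phi)}\psi$. Property 1 follows from Theorem~\ref{th-cons}. For a unit vector $\omega$, the operator $\sum_j\omega_j\beta_j$ is a symmetric involution. Hence $\sum_j\omega_jT^{0j}\le\half|\psi|^2$, which is property 2. Property 3 follows from Proposition~\ref{prop-YMH} and Theorem~\ref{th-approx}(b). For $n=3$ we have $\Lambda^{\rm even}=\Lambda^0\oplus\Lambda^2\oplus\Lambda^4$, which gives the last assertion.
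\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-sigma}]
The matrix $\Omega$ is skew-symmetric, linear in $b$, and compactly supported in $\phi$. So the new $M$ is skew-symmetric, has linear growth, and commutes with $\beta_\nu$.

The only Euler--Lagrange equation which changes becomes $\Theta\big(D^\mu D_\mu\phi+dW_\phi^*W(\phi)\big)=0$. The vectors $P_\mu=D_\mu\phi$ are tangent to $\mathcal N$, so $dW_\phi\Theta P=dW_\phi P$. For tangent $b,b'$ the vector $\Omega(\phi,b)b'=d\Theta_\phi(b)b'$ is the second fundamental form of $\mathcal N$. It is normal and symmetric in $b,b'$. Differentiating $P_\mu=\Theta P_\mu$, we see that the normal part of $D^\mu P_\mu$ is $\Omega(\phi,P^\mu)P_\mu$. By the symmetry, this equals $\sum_\mu(\gamma_\mu\otimes\Omega(\phi,P_\mu))P$, because the terms with $\varepsilon_\mu$ cancel. Thus
\[
\mathcal DP=R_\phi F-\Theta\,dW_\phi^*W(\phi)+\sum_\mu\big(\gamma_\mu\otimes\Omega(\phi,P_\mu)\big)P .
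\]
The rest of the proofs of Proposition~\ref{prop-YMH} and of properties 1--3 is unchanged.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-fermion}]
For fixed $\phi$, the equations of the kick are solved successively for $\zeta$, $\psi$, and $\kappa^\nu$ as linear equations. So the vector field is complete. Along it, the derivative of $\half\langle\psi,\beta_\nu\psi\rangle+\langle\zeta,\kappa^\nu\rangle$ is
\[
-\langle\beta_\nu\psi,\gamma_0\Sigma\rangle+\langle\zeta,\mathcal B(\phi,\beta_\nu\psi)\zeta\rangle=0 .
\]
The matrix of this form is $\beta_\nu$ together with the interchange of $\zeta$ and $\kappa^\nu$. It commutes with $G$ and with the coefficients of the derivatives in~\eqref{eq-fermion}. So it is a charge, with the stated current.

The Euler--Lagrange equations are now $\mathcal D\psi=\mathcal M_\phi\psi-\Sigma$ and $a_\mu D_\mu\zeta=-im\zeta$. These give the first two equations in~\eqref{eq-fermion}. Applying $iD^\nu$ to the second one, we find for $\kappa^\nu=iD^\nu\zeta$ that
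\[
a_\mu D_\mu\kappa^\nu=-im\kappa^\nu+\big(dm_\phi(D^\nu\phi)+ia_\mu F_\mu{}^\nu\big)\zeta .
\]
It remains to identify the Hermitian matrix in the brackets with $\mathcal B(\phi,\beta_\nu\psi)$. The degree-lowering part of $\gamma_0\beta_0$ is $\iota_0$. That of $\gamma_0\beta_k=-\theta\tilde\gamma_k$ is $-\theta\iota_k$. Hence for field~\eqref{eq-psi}
\[
\langle\beta_\nu\psi,\gamma_0\Sigma\rangle=\langle\gamma_0\beta_\nu\psi,\Sigma\rangle=\langle F_\mu{}^\nu,I^\mu\rangle+\langle D^\nu\phi,\Upsilon\rangle
\]
for every value of $\zeta$. By the definitions of $I^\mu$ and $\Upsilon$, this is the required identity.
\end{proof}

\section{Open problems}\label{sec-open}

\begin{itemize}
\item Find a non-Abelian scheme with properties 1--3 of Theorem~\ref{th-main} in which the connection is also driven by an electric field obeying the Gauss law exactly.
\item Conserve angular momentum as well. By Theorem~\ref{th-bound}, one has to impose constraints on the states or change the form of the densities.
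\item Prove convergence for all initial data of finite energy when $n=3$.
\item Estimate the time during which the auxiliary components stay small.
\item Extend the construction to curved spacetimes with Killing fields, and to quasilinear theories such as those of Born--Infeld and Skyrme.
\end{itemize}

\end{document}
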